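\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,noend,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Rb}{\bar R}
\newcommand{\size}{\mathsf{V}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{\lVert #1\rVert_{\T}}

\title{Approximately Counting Solutions to Integer Programs\\ with Few Constraints}
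\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of solutions of $Ax=b$, where $A\in\{-\Delta,\dots,\Delta\}^{m\times n}$ and each variable is either binary or an arbitrary non-negative integer. The known counting algorithms pay a factor $n^{m}$, which is exponential in $m^2$ even if no column is repeated. We give a deterministic algorithm that computes the count with relative error $\eps$ in time $(m\Delta\log(n/\eps))^{\Oh(m\log m)}\cdot\poly(n,\log\norm{b})$. In particular, there is a fixed-parameter approximation scheme with parameter dependence $(m\Delta)^{\Oh(m\log m)}$. Up to the factor $\log m$ in the exponent, this is the cost of finding a single solution when all variables are unbounded.
\end{abstract}

\section{Introduction}

For integer programs with few constraints and small coefficients, finding one solution is much better understood than counting all of them. This paper is about the cardinality $Z$ of
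\[
\mathrm{ILP}(A,b,\cB):=\{x\in\Z^n_{\ge0}: Ax=b,\ x_i\le 1\text{ for }i\in\cB\},
\]
where $A\in\{-\Delta,\dots,\Delta\}^{m\times n}$, $b\in\Z^m$ and $\cB\subseteq[n]$. We call the variables in $\cB$ \emph{binary} and the others \emph{unbounded}.

If all variables are unbounded, feasibility can be decided in time $(m\Delta)^{\Oh(m)}$ times a polynomial~\cite{EW,JR}, improving on Papadimitriou~\cite{Pap}. With upper bounds, Eisenbrand and Weismantel~\cite{EW} obtained $(m\Delta)^{\Oh(m^2)}$, and Rohwedder and W\k{e}grzycki~\cite{RW} asked whether the quadratic exponent is needed. Chen, Mao and Zhang~\cite{CMZ1,CMZ2} recently made the exponent of $\Delta$ linear in $m$ for every fixed $m$, with a leading constant that depends on $m$. None of these algorithms counts solutions.

Barvinok's counting algorithm~\cite{Bar} is exponential in $n$. For few constraints, Dadush, D\"urr, Hamm, Schmidt and W\k{e}grzycki~\cite{DDHSW} improved on Gribanov and Malyshev~\cite{GM} and count the solutions of an unbounded program with $\Oh(n\Delta)^m$ operations, up to logarithmic factors. For binary programs, dynamic programming gives a similar bound. Since there are $(2\Delta+1)^m$ possible columns, the factor $n^m$ can be as large as $(2\Delta+1)^{m^2}$ without any repeated column. To our knowledge, allowing an error has not helped so far. The approximation schemes for multidimensional knapsack~\cite{Dyer,GKMSVV} need inequalities with non-negative coefficients, and their exponent of $n$ grows with $m$. The Gaussian formula of Barvinok and Hartigan~\cite{BH} holds only under non-degeneracy assumptions.

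We show that the factor $n^m$ can be avoided when only the leading digits of $Z$ are required.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $A,b,\cB$ and $0<\eps\le1/2$, either correctly reports $Z=\infty$ or outputs $\tilde Z$ with $|\tilde Z-Z|\le\eps Z$, in time
\[
\bigl(2m\Delta\log(2n/\eps)\bigr)^{\Oh(m\log 2m)}\cdot\poly\bigl(n,\log(2+\norm b_\infty)\bigr).
\]
\end{theorem}

Since $x^a\le a^ae^x$, the running time is at most $(2m\Delta)^{\Oh(m\log 2m)}\cdot\poly(n,\log(2+\norm b_\infty),1/\eps)$. The dependence on $\eps$ is polylogarithmic for fixed $m$. In effect, the number of requested digits takes the place of the number of variables in the base of the exponential.

The starting point is the maximum entropy method of~\cite{BH}, which writes $Z$ as an explicit number times the probability that independent variables satisfy $AX=b$. We can compute this probability with a very small \emph{additive} error. That is not enough when arithmetic obstructions make the probability tiny. In that case we find a linear form that, modulo the integers, is almost constant on the solutions, and we use it to simplify the instance.

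Several ideas come from earlier work. The alternative between rounding and finding a thin direction is Lenstra's~\cite{Len}, and the Fourier analysis follows Hal\'asz~\cite{Hal}. Tabulating a few exceptional variables, passing to sublattices, exposing hidden coordinates and measuring progress by a volume all appear in the decision and optimization algorithms of Chen, Mao and Zhang~\cite{CMZ1,CMZ2}. Counting has to retain almost all solutions, whereas those algorithms need to retain one. We also need every loss to be polynomial in $m$. We therefore do not use their structure theorem.

\paragraph{Organization and Exposition.}
Section~\ref{sec:add} solves the simpler additive problem by running the digit recursion of~\cite{DDHSW} on sparse Fourier transforms. Section~\ref{sec:local} shows that the probability cannot be tiny unless there is a thin direction. These two sections share their notation but are otherwise independent. Section~\ref{sec:main} combines them in a branching algorithm.

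\section{Additive Approximation}\label{sec:add}

Fix an integer $U\ge2$, which will bound the coordinates of all fractional solutions, and put
\[
s:=\lceil C_0\,m\Delta\log(2nU/\eps)\rceil^4 .
\]
The absolute constant $C_0$ is so large that each quantity we bound by $\Oh(m^2\log^2(nUs))$ is at most $s/100$. We do not optimize the exponents of $s$.

We write $e(x)=e^{2\pi \mathrm{i}x}$ and $\T^r=\R^r/\Z^r$, and $\tn x$ is the distance from $x\in\R$ to $\Z$. For a positive definite matrix $G$, let $\norm z_G=\sqrt{z^\top Gz}$. Its dual norm is $\norm\cdot^*_G$, and $\dist_G(\xi)$ is the distance from $\xi$ to $\Z^r$ in the dual norm. Absolute values and inequalities between vectors are coordinatewise.

We use Kannan's algorithm~\cite{Kan}, which finds closest vectors and Korkine--Zolotarev bases in rank $r$ in time $r^{\Oh(r)}$ times a polynomial.

\begin{lemma}\label{lem:box}
Let $\mathcal L$ be a Euclidean lattice of rank $r$ generated by vectors of norm at most $\rho$. In time $r^{\Oh(r)}$ times a polynomial we can find a basis $d_1,\dots,d_r$ of its dual and integers $n_j\ge\rho\norm{d_j}$ with $\prod_jn_j\le(3r\rho)^r/\det\mathcal L$ such that, in the coordinates $\langle d_j,\cdot\rangle$, the lattice points of any ball of radius $\rho$ lie in an $n_1\times\dots\times n_r$ integer box.
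\end{lemma}
\begin{proof}
A Korkine--Zolotarev basis of the dual has $\prod_j\norm{d_j}\le r^r/\det\mathcal L$~\cite{LLS}. Some generator has a nonzero $j$-th coordinate, so $\rho\norm{d_j}\ge1$. Take $n_j=\lfloor3\rho\norm{d_j}\rfloor$.
\end{proof}

A \emph{frame} consists of at most $n$ vectors $c_i\in\Z^r$ ($i\in C$) that generate $\Z^r$, where $r\le3m$, and a positive definite $G$ such that
\[
\norm{c_i}_G\le s\quad\text{for all }i,\qquad \size:=(2s)^r/\sqrt{\det G}\le(2s)^m .
\]
We write $M$ for the matrix with columns $c_i$. Frames have the following properties for every $R\ge s$.
\begin{enumerate}
\item[(F1)] Every nonzero $\xi\in\Z^r$ has $\norm\xi^*_G\ge1/s$, since $|\xi\cdot c_i|\ge1$ for some $i$.
\item[(F2)] A $G$-ball of radius $R$ contains at most $R^{\Oh(m)}$ integer points, and we can list them by Lemma~\ref{lem:box}.
\item[(F3)] $\T^r$ can be tiled by $R^{\Oh(m)}$ congruent boxes of dual diameter at most $1/R$. Indeed, use the coordinates of Lemma~\ref{lem:box} with $\rho=s$ and cut the $j$-th side into $\lceil rRn_j/s\rceil$ pieces. Hence a dual ball of radius $1/R$ has measure at least $R^{-\Oh(m)}$.
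\item[(F4)] If $R\ge4s$, $\xi_0$ is the center of a tile and $k_i$ is an integer nearest to $\xi_0\cdot c_i$, then $\tn{\xi\cdot c_i}\le|\xi\cdot c_i-k_i|\le3\tn{\xi\cdot c_i}$ throughout the tile.
\end{enumerate}

\begin{lemma}\label{lem:add}
Consider a frame and independent bits $B_{ij}$ for $i\in C$ and $0\le j<L:=\lceil\log_2(U+1)\rceil$. Given $t\in\Z^r$ and $\kappa\ge s$, we can compute $\Pr[\sum_{i,j}2^jB_{ij}c_i=t]$ with additive error $e^{-\kappa}$ in time $\kappa^{\Oh(m)}$ times a polynomial in the input length.
\end{lemma}
\begin{proof}
We may round the probabilities of the bits to $\Oh(\kappa)$ digits. Write $t=\sum_{j\le L}2^jt_j$ with $t_j\in\{0,1\}^r$ for $j<L$. Let $S_j=\sum_iB_{ij}c_i$, and define
\[
V_j(z)=\Pr\Bigl[\sum_{l<j}2^l(S_l-t_l)=2^jz\Bigr],\qquad f_j(\xi)=\sum_{z\in\Z^r}V_j(z)e(\xi\cdot z).
\]
We want $V_L(t_L)$. We have $f_0=1$, and the halving step of~\cite{DDHSW} becomes
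\begin{equation}\label{eq:halve}
f_{j+1}(\xi)=2^{-r}\sum_{\zeta\in\T^r:\,2\zeta=\xi}f_j(\zeta)\;\E\,e\bigl(\zeta\cdot(S_j-t_j)\bigr).
\end{equation}
For a fixed $j$, put $v_i=\sum_{l<j}4^{l-j}\operatorname{Var}B_{il}$ and $\Sigma=s^2G^{-1}+\sum_iv_ic_ic_i^\top$.

\begin{claim}\label{cl:conc}
We have $|f_j(\xi)|\le\exp(-\sum_iv_i\tn{\xi\cdot c_i}^2)$. Moreover, all but $e^{-3\kappa}$ of the mass of $V_j$ lies in a known $\Sigma^{-1}$-ball of radius $\rho=9r\kappa$.
\end{claim}
\begin{proof}
By~\eqref{eq:halve}, $|f_j(\xi)|$ is at most the maximum of $\prod_{i}\prod_{l<j}|\E\,e(2^lB_{il}\,\zeta\cdot c_i)|$ over all $\zeta$ with $2^j\zeta=\xi$. A bit of variance $v$ satisfies $|\E\,e(Bx)|\le\exp(-8v\tn x^2)$, and $\tn{2^l\zeta\cdot c_i}\ge2^{l-j}\tn{\xi\cdot c_i}$. This gives the first statement.

The vector $\sum_{l<j}2^{l-j}S_l$ has covariance at most $\Sigma$, and its independent summands have $\Sigma^{-1}$-norm at most $1$. The second statement follows from Bernstein's inequality in $r$ orthogonal directions.
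\end{proof}

By Lemma~\ref{lem:box}, the ball lies in an integer box $\cX$ with $|\cX|\le(3r\rho)^r\sqrt{\det\Sigma}\le(n\kappa)^{\Oh(m)}$. Let $\mathcal G$ be the lattice generated by the vectors $d_j/n_j$. The Fourier transform $g$ of any function supported on $\cX$ satisfies
\begin{equation}\label{eq:interp}
g(\xi)=\sum_{\zeta\in\mathcal G/\Z^r}g(\zeta)\cdot\frac1{|\cX|}\sum_{z\in\cX}e\bigl((\xi-\zeta)\cdot z\bigr).
\end{equation}
The inner average is a product of geometric sums and has modulus at most $1$.

Call $\zeta\in\mathcal G/\Z^r$ \emph{heavy} if $\sum_iv_i\tn{\zeta\cdot c_i}^2\le3\kappa$. By (F4), the heavy points in a tile with $R=4s$ satisfy
\[
\sum_iv_i(\zeta\cdot c_i-k_i)^2+s^2(\norm{\zeta-\xi_0}_G^*)^2\le27\kappa+1 .
\]
So they lie in an explicit $\Sigma$-ball of radius $\kappa$. In the $\Sigma$-norm, $\mathcal G$ is generated by vectors of norm at most $1$ and has determinant at least $(3r\rho)^{-r}$. By Lemma~\ref{lem:box} there are $\kappa^{\Oh(m)}$ heavy points in total, and we can list them.

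We represent $f_j$ by approximate values at the heavy points. To evaluate it elsewhere we use~\eqref{eq:interp}, omitting all other grid points. The stored values of $f_{j+1}$ are computed from~\eqref{eq:halve}. If $\eps_j$ is the largest error in evaluating $f_j$, then Claim~\ref{cl:conc} gives $\eps_{j+1}\le(n\kappa)^{\Oh(m)}(\eps_j+e^{-3\kappa})$, including rounding errors. Hence $\eps_L\le e^{-2\kappa}$. Finally, we obtain $V_L(t_L)$ by discrete Fourier inversion on the last box, or output $0$ if $t_L$ lies outside it.
\end{proof}

\section{A Local Lower Bound}\label{sec:local}

Fix a frame and independent variables $X_i$, $i\in C$, with $\Pr[X_i=x]=e^{\theta_ix-\psi_i(\theta_i)}$. Here $x$ ranges over $\{0,1\}$ if $i$ is binary. It ranges over $\Z_{\ge0}$ if $i$ is unbounded, and then $\theta_i<0$. The largest entropy of a distribution on this range with mean $q$ is
\[
h_i(q)=-q\log q-(1-q)\log(1-q)\qquad\text{or}\qquad h_i(q)=(q+1)\log(q+1)-q\log q,
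\]
respectively. The \emph{rate} $I_i(q):=\psi_i(\theta_i)-\theta_iq-h_i(q)$ is the least Kullback--Leibler divergence from the law of $X_i$ among distributions with mean $q$. It is convex and non-negative. Put $I(q)=\sum_iI_i(q_i)$.

\begin{lemma}\label{lem:local}
Let $p,u\in\R^C_{\ge0}$ and $t=Mp\in\Z^r$. Suppose that
\begin{enumerate}
\item[(a)] every $q$ with $|q-p|\le u$ lies in the domain of $I$ and has $\norm q_\infty\le2U$ and $I(q)\le\Gamma$;
\item[(b)] $\sum_iu_i\tn{\xi\cdot c_i}\ge s^{20}$ whenever $\dist_G(\xi)\ge s^{-3}$.
\end{enumerate}
Then $\Pr[MX=t]\ge\exp(-s^8(\Gamma+s))$.
\end{lemma}

The following lemma bounds the length of a greedy process, both here and in Section~\ref{sec:main}.

\begin{lemma}\label{lem:greedy}
Let $f>0$, and let $Q_1,\dots,Q_N\colon\T^r\to\R_{\ge0}$ be even and subadditive, with $Q_j(\xi)\le(nUs)^{10}f\norm\xi^*_G$. Suppose that for each $j$ there is a point $\xi_j$ with $\sum_{l<j}Q_l(\xi_j)\le f$ and $Q_j(\xi_j)\ge40f$. Then $N\le s/40$.
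\end{lemma}
\begin{proof}
Let $w_j=\exp(-\sum_{l\le j}Q_l/(10f))$ and $E=\{\xi:Q_j(\xi)\ge20f\}$. If $\xi\notin E$, then $\xi+\xi_j\in E$ and $w_{j-1}(\xi+\xi_j)\ge e^{-0.1}w_{j-1}(\xi)$. Hence $E$ carries at least a fraction $0.47$ of $\int w_{j-1}$, and $\int w_j\le0.6\int w_{j-1}$. For $j\le s$, a small ball around $0$ and (F3) give $\int w_j\ge(nUs)^{-\Oh(m)}$. So the process ends after $\Oh(m\log(nUs))$ steps.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We divide the variables into $N=s^7$ independent \emph{pools}. Each binary variable goes to one pool, together with its $p_i$ and $u_i$. Each unbounded variable is a sum of $N$ independent negative binomial variables with law
\[
w(x)\,e^{\theta_ix-\psi_i(\theta_i)/N},\qquad w(x)=\binom{x-1+1/N}{x}\ge\frac1{N(x+1)} .
\]
Every pool receives one of these summands, with the parameters $p_i/N$ and $u_i/N$. The rate of the summand at $q$ is $I_i(Nq)/N$. Thus (a) holds in each pool.

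We assign the binary variables so that, in each pool,
\begin{equation}\label{eq:pool}
\text{the sum in (b) is at least $s^{12}$ whenever $\dist_G(\xi)\ge s^{-3}$.}
\end{equation}
This is automatic for those $\xi$ at which the unbounded variables contribute $s^{20}/2$ to (b). For the other $\xi$, assign the binary variables uniformly at random. Their terms are at most $1$, so by Chernoff's bound a fixed pool receives less than $2s^{12}$ at a fixed $\xi$ with probability at most $e^{-s^{12}}$. Their total varies by at most $1$ on a tile from (F3) with $R=ns$. A union bound over pools and tiles proves~\eqref{eq:pool}.

In the next two claims we fix one pool, and $X,p,u,I,M$ refer to that pool. Call $v\in\Z^r$ \emph{likely} if $\Pr[MX=v]\ge e^{-s(\Gamma+s)}$. The \emph{rounding} of a real number $q$ is the distribution on $\{\lfloor q\rfloor,\lceil q\rceil\}$ with mean $q$. A value is \emph{admissible} for $q$ if it has probability at least $1/s$ in the rounding. In particular, a nearest integer is admissible.

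\begin{claim}\label{cl:round}
Let $|q-p|\le u$ and $\xi\in\R^r$. Write $\xi\cdot c_i=k_i+\eta_i$ with $k_i\in\Z$ and $|\eta_i|\le1/2$. There are a set $E$ of at most $2r+7$ variables and reals $q'_i$, $i\in E$, such that for all admissible values $x_i$ for the $q_i'$, the vector $v=Mq+\sum_{i\in E}(x_i-q_i')c_i$ is likely and
\[
\xi\cdot v\equiv\eta\cdot q+\sum_{i\in E}\eta_i(x_i-q'_i)\pmod1 .
\]
\end{claim}
\begin{proof}
Let $\hat c_i=(c_i,k_i,1)$ and $d=r+3$. Split the variables into $2d$ blocks of almost equal size. For a block, let $Y=\sum_iX_i\hat c_i$, and give the value $y$ the cost $-\log\Pr[Y=y]$.

Now draw the variables of the block independently from the laws with means $q_i$ that attain $I_i(q_i)$. By data processing, the expected cost of $Y$ is at most $\sum_iI_i(q_i)$ plus the entropy of $Y$. The last coordinate of $Y$ has mean at most $2nU$. Given that it equals $z$, there are at most $((z+1)s)^{\Oh(m)}$ possible values of $Y$, by (F2) and $|\eta_i|\le1/2$. So the entropy is $\Oh(m\log(nUs))$.

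The Shapley--Folkman lemma~\cite{Starr} says that a point in a sum of convex hulls of subsets of $\R^d$ is a sum of points of these hulls, all but $d$ of which lie in the subsets themselves. Apply it to the pairs (value, cost). Without changing the total mean or the total expected cost, all but $d$ blocks receive a single value, and the others receive a distribution on values.

For one of the latter blocks, draw a value $y$ from its distribution and then draw $X$ conditioned on $Y=y$. The divergence of this law from the original one is at most the expected cost. Hence so is the total rate of its means. We repeat the construction on the variables of these $d$ blocks, with their new means. The last coordinate of $\hat c_i$ ensures that the means always sum to at most $2nU$.

After $\lceil\log_2n\rceil$ rounds, a set $E$ of at most $2d+1$ variables remains, with means $q_i'$. The fixed values and $\sum_{E}q_i'\hat c_i$ add up to $\sum_iq_i\hat c_i$, which gives the congruence. The cost of the fixed values plus $\sum_EI_i(q_i')$ is at most $\Gamma+\Oh(m^2\log^2(nUs))\le\Gamma+s/2$.

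By the formulas for $I_i$ and $w$, the expectation of $-\log\Pr[X_i=x]$ under the rounding of $q_i'$ is at most $I_i(q'_i)+\Oh(\log(nUs))$. An admissible value costs at most $s$ times as much. The total cost is therefore at most $s(\Gamma+s)$.
\end{proof}

Note that $\norm{v-Mq}_G\le(2r+7)s\le s^2/4$ in Claim~\ref{cl:round}. Put $\beta=1/(8s^2)$.

\begin{claim}\label{cl:pair}
If $\dist_G(\xi)\ge\beta$, then there are likely vectors $v$ and $v+a$, both within $G$-distance $s^2$ of $Mp$, with $\norm a_G\le s^2$ and $\tn{\xi\cdot a}\ge1/s$.
\end{claim}
\begin{proof}
By convex duality,
\[
\max\bigl\{\eta\cdot\delta:|\delta|\le u,\ \norm{M\delta}_G\le\tfrac{s^2}2\bigr\}
=\min_{\phi\in\R^r}\Bigl(\sum_iu_i|\eta_i-\phi\cdot c_i|+\tfrac{s^2}2\norm\phi_G^*\Bigr).
\]
If $\norm\phi^*_G\ge\beta/2$, the second term is at least $1/32$. Otherwise $\dist_G(\xi-\phi)\ge s^{-3}$, and the first term is at least $s^{12}$ by~\eqref{eq:pool}. So some feasible $\delta$ has $\eta\cdot\delta=1/32$.

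Apply Claim~\ref{cl:round} to $p$ and to $p+\delta$. Suppose that in one of the two cases some $i\in E$ has two admissible values and $|\eta_i|\ge1/s$. Switching between these values proves the claim with $a=c_i$. Otherwise, round to nearest integers in both cases. Every term $\eta_i(x_i-q_i')$ then has modulus at most $1/s$. The difference $a$ of the two likely vectors satisfies $\xi\cdot a\equiv1/32\pm1/100\pmod 1$.
\end{proof}

We now choose such pairs $v_j,v_j+a_j$ from distinct pools $j<N$. While some $\xi$ with $\dist_G(\xi)\ge\beta$ has $\sum_j\tn{\xi\cdot a_j}\le s^4$, apply Claim~\ref{cl:pair} to this $\xi$ in $40s^5$ new pools. By Lemma~\ref{lem:greedy} with $f=s^4$, this uses at most $s^6$ pools. By Cauchy--Schwarz, in the end
\begin{equation}\label{eq:minor}
\sum_j\tn{\xi\cdot a_j}^2\ge s^2\qquad\text{whenever }\dist_G(\xi)\ge\beta .
\end{equation}
For each unused pool $j<N$, set $a_j=0$ and take $v_j$ from Claim~\ref{cl:round} with $q=p$.

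The last pool recenters the sum. The point $t-\sum_{j<N}(v_j+a_j/2)$ is within $G$-distance $Ns^2=s^9$ of that pool's $Mp$. By (F1) and~\eqref{eq:pool}, this pool has $\sum_iu_i|\phi\cdot c_i|\ge s^{12}$ whenever $\norm\phi_G^*=s^{-3}$. Hence the zonotope $\{M\delta:|\delta|\le u\}$ of this pool contains the $G$-ball of radius $s^{15}$. Claim~\ref{cl:round} now gives a likely $v_N$ such that $y:=t-v_N-\sum_{j<N}(v_j+a_j/2)$ has $\norm y_G\le s^2$.

For uniformly random $z\in\{0,1\}^{N-1}$, Fourier inversion gives
\[
\Pr\Bigl[\sum_j(z_j-\tfrac12)a_j=y\Bigr]=\int_{\T^r}\cos(2\pi\xi\cdot y)\prod_j\cos(\pi\xi\cdot a_j)\,d\xi .
\]
The integrand is non-negative for $\norm\xi^*_G<\beta$. It is at least $1/2$ on the ball of radius $s^{-10}$, whose measure is at least $e^{-s}$ by (F3). For $\dist_G(\xi)\ge\beta$, its modulus is at most $e^{-2s^2}$ by~\eqref{eq:minor}. So the integral is positive. Therefore $t$ is a sum of $N$ likely vectors, one from each pool, and the lemma follows by independence.
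\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

If the linear relaxation is empty, then $Z=0$. If it is unbounded, then $Z\in\{0,\infty\}$. A feasible program has a solution with $\sum_ix_i\le U_0$, for an explicit $U_0$ of polynomial bit length~\cite{Pap}. We distinguish the two values by running the algorithm with the additional equation $x_0+\sum_ix_i=U_0$, where $x_0$ is a new unbounded variable. So we assume that the relaxation is a nonempty polytope. We first make $\log U$ independent of $b$.

\begin{lemma}\label{lem:shrink}
In polynomial time we can compute $b'$ and a rational $\mu>0$ such that the counts for $b$ and $b'$ satisfy $\mu Z(b')=(1\pm\eps/4)Z(b)$, and all fractional solutions for $b'$ are bounded by $U=(2nm\Delta/\eps)^{\Oh(m^2)}$.
\end{lemma}
\begin{proof}
All minors of $A$ are at most $D=(m\Delta)^m$ in modulus. Let $\Lambda=\lceil2nm\Delta/\eps\rceil^{cm}$ for a large constant $c$. Take a vertex $x^0$ of the relaxation. Let $\beta_1\ge\dots\ge\beta_l$, where $l\le m$, be its coordinates that exceed $1$, and put $\beta_{l+1}=1$. If every ratio $\beta_j/\beta_{j+1}$ is at most $\Lambda^2$, then $\norm b_\infty\le n\Delta\Lambda^{2m}$, and we are done by Cramer's rule.

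Otherwise pick $j$ with a larger ratio. Let $z$ equal $\lfloor x^0\rfloor$ on the $j$ largest coordinates and $0$ elsewhere. Put
\[
\lambda=\beta_j/(\Lambda\beta_{j+1}),\qquad z'=\lfloor z/\lambda\rfloor,\qquad b'=b-Az+Az'.
\]
In the fractional solution $x^0-z+z'$ for $b'$, the $j$-th ratio is at most $2\Lambda$, and the other ratios have changed by a factor $1+\Oh(1/\Lambda)$. Continuing with this point, we stop after at most $m$ steps. It remains to analyze one step.

Let $P$ be the polytope of vectors $y\ge0$, supported on the unbounded variables, with $Ay=Az$. Let $d=\dim P$, and let $E$ be the set of coordinates that are not identically zero on $P$. For $i\in E\setminus\supp z$, conformal decomposition gives an integer vector $g\in\ker A$, supported on $E$, with $g_i>0$ and $\norm g_\infty\le D$, that is negative only on $\supp z$. Moving from $z$ along these vectors and averaging gives $y^0\in P$ with $y^0_i\ge\beta_j/(4nD)$ for all $i\in E$.

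Call a number \emph{small} if it is at most $(2nm\Delta D)^{\Oh(1)}\beta_{j+1}$. The vectors $b-Az$ and $b'-Az/\lambda$ have small entries. By the sensitivity theorem for linear programs~\cite[Theorem~10.5]{Sch}, all coordinates outside $E$ are small in every solution for $b$ or $b'$. Fix small values for these coordinates. The two remaining right-hand sides differ by $A(z-z')\in A_E\Z^E$. So either neither lies in this lattice, and both counts are $0$, or both do.

In the second case, the lattice $\ker A_E\cap\Z^E$ has a fundamental cell of $\ell_\infty$-radius at most $nD$. Attach this cell to every solution for $b$. After a small translation, the union of the cells lies between the sets $\{y\in\R^E:A_Ey=Az,\ y\ge\pm\varrho\}$ for a small $\varrho$. These lie between the copies of $P$ scaled about $y^0$ by the factors $1\mp4nD\varrho/\beta_j$. The same holds for $b'$, with $P/\lambda$ and $\beta_j/\lambda=\Lambda\beta_{j+1}$ in place of $P$ and $\beta_j$.

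For large $c$, the two counts are therefore within a factor $1\pm\eps/(100m)$ of $\operatorname{vol}P$ and $\lambda^{-d}\operatorname{vol}P$, where the cell has volume $1$. Summing over the fixed coordinates shows that we can multiply $\mu$ by $\lambda^d$.
\end{proof}

From now on $s=(2m\Delta\log(2n/\eps))^{\Oh(1)}$. It suffices to prove the following statement.

\begin{lemma}\label{lem:promise}
Given an integer $\ell\ge0$ with $Z\le e^\ell$, we can compute $Z$ with additive error $\eps e^\ell/40$ in time $s^{\Oh(m\log2m)}\cdot\poly(n)$.
\end{lemma}

Indeed, start with $\ell=\lceil n\log(U+1)\rceil$. If the estimate is at least $e^{\ell-2}$, then $Z\ge e^\ell/10$ and the relative error is at most $\eps/4$. Otherwise $Z\le e^{\ell-1}$, and we decrease $\ell$ by one. If $\ell$ becomes negative, then $Z=0$. Together with Lemma~\ref{lem:shrink}, this proves Theorem~\ref{thm:main}.

The rest of the section proves Lemma~\ref{lem:promise}. We use the parameters
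\[
F=s^{32},\qquad K=s^{40},\qquad J=\lceil2\log_2m\rceil+10,\qquad \Rb=K^{3J}=s^{\Oh(\log2m)} .
\]

\paragraph{Nodes.}
A node of the recursion consists of a frame on a set $C\subseteq[n]$ of remaining variables, a second positive definite matrix $W$, and a \emph{table} $\tau\colon\Z^r\to\Z_{\ge0}$ of finite support. The entry $\tau(t)$ is the size of a set $\cT(t)$ of assignments to the variables outside $C$. The sets themselves are not stored. The \emph{solutions of the node} are the pairs $(x_C,z)$ with $z\in\cT(Mx_C)$.

There is always a linear map that sends each $c_i$ to the $i$-th column of $A$, and sends $t$ to $b-A_{[n]\setminus C}\,z$ for every $z\in\cT(t)$. Hence the solutions of a node solve the original program. For the same reason, every fractional $p$ within the variable bounds with $Mp\in\operatorname{conv}(\supp\tau)$ is bounded by $U$.

We use two operations.
\begin{itemize}
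\item To \emph{restrict} means to replace $\Z^r$ by the lattice generated by the columns, and to restrict $\tau$, $G$ and $W$ to it. No solution is lost.
\item To \emph{remove} $T\subseteq C$ with \emph{reference} $\sigma\in\{0,1\}^T$ and \emph{allowance} $a$ means to replace $C$ by $C\setminus T$, and $\cT(t)$ by the set of pairs $(z,x_T)$ with $z\in\cT(t+M_Tx_T)$ and $\norm{x_T-\sigma}_1\le a$. Exactly the solutions that exceed the allowance are lost.
\end{itemize}
The root has $C=[n]$, $M=A$, $\tau=\mathbf 1_{\{b\}}$, $G=\mathrm{Id}$ and $W=G/\Rb^2$, and is then restricted. A sublattice of $\Z^m$ has determinant at least $1$, so the root has $\size\le(2s)^m$.

The matrix $G$ measures the columns, and $W$ measures the table. Claim~\ref{cl:path} will show that every node is a frame, has depth at most $s/2$, and satisfies
\begin{equation}\label{eq:inv}
W\preceq G\preceq2\Rb^2W,\qquad\text{$\supp\tau$ has $W$-diameter at most $s$.}
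\end{equation}
By (F2), the table then has at most $\Rb^{\Oh(m)}$ nonzero entries.

\paragraph{The relaxation.}
A \emph{feasible point} of a node is a fractional vector $p$ within the variable bounds, together with a probability vector $\pi$ on $\supp\tau$, such that $Mp=\sum_t\pi_tt$. Put
\[
\Phi(p,\pi)=\sum_ih_i(p_i)+\sum_t\pi_t\log\tau(t).
\]
The uniform distribution on a nonempty set $\mathcal E$ of solutions of the node defines a feasible point. By subadditivity of entropy, this point has
\begin{equation}\label{eq:entropy}
\Phi\ge\log|\mathcal E| .
\end{equation}

Replace each $h_i$ by the minimum of $\poly(n,\log U)$ rational approximate tangents, and round each $\log\tau(t)$ up. We can do this so that the resulting function $\tilde\Phi$ is an upper bound on $\Phi$ everywhere, term by term, and $\tilde\Phi\le\Phi+1$ at feasible points. Maximizing $\tilde\Phi$ is a linear program. Let $(p^*,\pi^*)$ be an optimum and $y$ an optimal dual vector. Put $\theta_i=y\cdot c_i$. By duality,
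\[
\Psi:=\sum_i\psi_i(\theta_i)+\max_t\bigl(\log\tau(t)-y\cdot t\bigr)\le\tilde\Phi(p^*,\pi^*).
\]
Let $X$ and $I$ be defined from $\theta$ as in Section~\ref{sec:local}. Every feasible point satisfies $\Phi(q,\pi)\le\Psi-I(q)$. In terms of the \emph{gap} $\gamma:=\Psi-(\ell-s)$, this gives
\begin{equation}\label{eq:rate}
I(p^*)\le1,\qquad I(q)\le\gamma+1\quad\text{for all feasible points with }\tilde\Phi(q,\pi)\ge\ell-s .
\end{equation}
The number of solutions of the node is
\begin{equation}\label{eq:tilt}
\sum_t\tau(t)\,e^{\sum_i\psi_i(\theta_i)-y\cdot t}\,\Pr[MX=t],
\end{equation}
and the largest coefficient in this sum is $e^\Psi$.

If $\gamma\le\Rb^2$, the node is a \emph{leaf}. All its solutions have entries below $2^L$. A geometric variable conditioned to be below $2^L$ has independent binary digits. So Lemma~\ref{lem:add} with $\kappa=2\Rb^2$ evaluates~\eqref{eq:tilt} with additive error $e^{\ell-s}$.

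\paragraph{Thin directions.}
Let $\sigma_i$ be an integer nearest to $p_i^*$ if $i$ is binary, and let $\sigma_i=0$ otherwise. Then $|x_i-\sigma_i|$ is an affine function of $x_i$ on its range. Given $\xi\in\R^r$, write $\xi\cdot c_i=k_i+\eta_i$ with $k_i\in\Z$ and $|\eta_i|\le1/2$. Consider the three linear inequalities
\begin{equation}\label{eq:thin}
\pm\sum_i\eta_i(x_i-p_i^*)\le F,\qquad\sum_{i:\,|\eta_i|\ge1/\Rb}|\eta_i|\,|x_i-\sigma_i|\le F .
\end{equation}
Call $\xi$ \emph{thin} if they hold at all feasible points with $\tilde\Phi\ge\ell-s$. We can test this by linear programming. If $\xi$ is thin, we call a solution of the node that violates~\eqref{eq:thin} \emph{irregular}. By~\eqref{eq:entropy}, there are fewer than $3e^{\ell-s}$ irregular solutions.

\begin{claim}\label{cl:thin}
If $\gamma>\Rb^2$ and $W\preceq G/K^2$, then we can find a thin $\xi$ with $\dist_W(\xi)\ge s$ by solving $\Rb^{\Oh(m)}$ linear programs and closest vector problems.
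\end{claim}
\begin{proof}
We maintain a list of \emph{moves} $\delta\in\R^C$, initially empty. Each move satisfies $I(p^*+\delta)\le2\gamma$ and $\norm{p^*+\delta}_\infty\le2U$. With $\alpha=s^{-11}$, put
\[
\bar p=p^*+\alpha\sum\delta,\qquad u=\alpha\sum|\delta|,\qquad Q(\xi)=\sum_iu_i\tn{\xi\cdot c_i}.
\]
Tile the torus by (F3) with $R=2\Rb$. By~\eqref{eq:inv}, the tiles have diameter at most $1$ in the norm $\norm\cdot_W^*$. Keep the tiles whose center $\xi_0$ has $\dist_W(\xi_0)\ge s+2$. On each of them, minimize the convex function $\sum_iu_i|\xi\cdot c_i-k_i|$ from (F4). There are two possible outcomes:
\begin{enumerate}
\item[(i)] we find $\xi$ with $\dist_W(\xi)\ge s$ and $Q(\xi)\le8s^{20}$, whose coordinates we may round to $s$ bits in the basis of Lemma~\ref{lem:box};
\item[(ii)] $Q(\xi)\ge2s^{20}$ whenever $\dist_W(\xi)\ge2s$.
\end{enumerate}

In case (i) we return $\xi$ if it is thin. Otherwise some feasible $q$ with $\tilde\Phi\ge\ell-s$ violates~\eqref{eq:thin}. If $\sum_i|\eta_i||q_i-p_i^*|\ge F/2$, we add the move $q-p^*$, which is allowed by~\eqref{eq:rate}.

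If not, then $q$ violates the last inequality of~\eqref{eq:thin}, and $\sum_{|\eta_i|\ge1/\Rb}|\eta_i||p_i^*-\sigma_i|\ge F/2$. Choose $0\le\delta\le|p^*-\sigma|$, supported on these indices, with $\sum_i|\eta_i|\delta_i=F/2$. We add both $\delta$ and $-\delta$. To see that this is allowed, apply the inequality
\[
(p+\delta)\log(1+\delta/p)+(p-\delta)\log(1-\delta/p)\le2\delta\qquad(0\le\delta\le p)
\]
to the terms of $h_i$. It gives $I(p^*+\delta)+I(p^*-\delta)\le2I(p^*)+4\norm\delta_1\le2+2F\Rb\le\gamma$.

In either case $Q(\xi)$ grows by at least $\alpha F/2\ge40\cdot8s^{20}$, and we repeat. By Lemma~\ref{lem:greedy}, the list never has more than $s$ moves. It remains to rule out case (ii).

Assume (ii). Let $t_0$ attain the maximum in the definition of $\Psi$. The moves $\pm\delta$ cancel, and the other moves point to feasible points. So $M\bar p\in\operatorname{conv}(\supp\tau)$, and $\norm{t_0-M\bar p}_W\le s$.

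By (F1), nonzero integer vectors have $\norm\cdot^*_W\ge K/s$. Hence every $\phi$ with $\norm\phi^*_W=2s$ has $\dist_W(\phi)=2s$, and therefore $\sum_iu_i|\phi\cdot c_i|\ge2s^{20}$. So the zonotope $\{M\delta:|\delta|\le u/2\}$ contains the $W$-ball of radius $s$. Consequently, there is $p$ with $|p-\bar p|\le u/2$ and $Mp=t_0$.

We apply Lemma~\ref{lem:local} to $p$ and $u/2$. Condition (b) holds because $\dist_W\ge K\dist_G$. For (a), let $|q-\bar p|\le u$. Each $q_i$ is a convex combination of $p_i^*$ and the numbers $p_i^*+\delta_i$, where each of the latter has weight at most $2\alpha$. So we can take $\Gamma=1+4\alpha s\gamma$, and the lemma gives $\Pr[MX=t_0]\ge e^{-\gamma/2}$. By~\eqref{eq:tilt},
\[
Z\ge e^{\Psi-\gamma/2}=e^{\ell-s+\gamma/2}>e^\ell ,
\]
which contradicts the assumption of Lemma~\ref{lem:promise}.
\end{proof}

\paragraph{The steps.}
Algorithm~\ref{alg:count} uses four kinds of steps. Only the first one branches.

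\begin{algorithm}[ht]
\caption{Procedure \textsc{Count} for Lemma~\ref{lem:promise}}\label{alg:count}
\KwIn{A node}
\KwOut{An estimate of its number of solutions}
\lIf{$W\not\preceq G/K^2$}{\Return \textsc{Count} of the node after a reset}
Solve the relaxation, and \Return $0$ if it is infeasible\;
\lIf{$\gamma\le\Rb^2$}{\Return the estimate of~\eqref{eq:tilt}}
Find a thin $\xi$ by Claim~\ref{cl:thin}\;
\lIf{$(k_i)_{i\in C}$ lies in the row space of $M$}{\Return the sum of \textsc{Count} over a split}
\Return \textsc{Count} of the node after a sublattice step or a lift\;
\end{algorithm}

\emph{Split.} Suppose that $k_i=\xi'\cdot c_i$ for all $i$. Then $\xi'\in\Z^r$, because the columns generate $\Z^r$. So $\norm{\xi-\xi'}^*_W\ge s$. Scale $\xi-\xi'$ down by a power of two to a vector $\phi$ with $s\le\norm\phi_W^*\le2s$. Note that $|\phi\cdot c_i|\le|\eta_i|$. Partition the table according to $\lfloor\phi\cdot t\rfloor$, which gives $\Oh(s^2)$ children. In each child, replace $W$ by $W+\phi\phi^\top$.

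\emph{Sublattice step.} Suppose that $(k_i)$ is not in the row space. Remove $T=\{i:|\eta_i|\ge s^{-3}\}$ with reference $\sigma$ and allowance $s^3F$. If the remaining columns do not generate $\Z^r$, restrict, and the step is complete.

\emph{Lift.} If they do generate $\Z^r$, replace each remaining $c_i$ by $(c_i,k_i)$. On $\R^{r+1}$, consider the linear form $\omega(t,z)=\xi\cdot t-z$. It takes the value $\eta_i$ on the $i$-th column. Put $\cT(t,z)=\cT(t)$ if
\[
\Bigl|\omega(t,z)-\eta\cdot p^*+\sum_{i\in T}\eta_i\sigma_i\Bigr|\le2F,
\]
and $\cT(t,z)=\emptyset$ otherwise. Replace the quadratic forms $G$ and $W$ by $G+s^6\omega^2$ and $W+s^6\omega^2/\Rb^2$, and restrict. By~\eqref{eq:thin}, lifts and sublattice steps lose only irregular solutions.

\emph{Reset.} Let $\lambda_1,\dots,\lambda_r\le1$ be the eigenvalues of $G^{-1}W$. The largest exceeds $K^{-2}$. Define
\[
g(R)=\sum_j\log(1+R^2\lambda_j)=\log\det(\mathrm{Id}+R^2G^{-1}W).
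\]
Then $g(K^2)\ge2\log K$ and $g(K^J)\le3m(2J+1)\log K<2^{J-1}\log K$. So some $R\in\{K^2,\dots,K^{J-1}\}$ satisfies
\begin{equation}\label{eq:level}
g(KR)\le2g(R).
\end{equation}
Let $T=\{i:\norm{c_i}_W>1/R\}$. By (I4) below, for each $i\in T$ there is an earlier split on the path from the root at which $|\eta_i|\ge1/(2sR)$. Take $\sigma_i$ from that split. Remove $T$ with allowance $2s^2RF$. By~\eqref{eq:thin}, every lost solution is irregular at one of these splits. Finally, set
\[
G'=G+R^2W,\qquad W'=\bigl(W^{-1}+K^2R^2G^{-1}\bigr)^{-1},
\]
and restrict.

The reset converts the information collected in $W$ into a smaller bound on the columns. It also blurs the table, which may force later splits. Condition~\eqref{eq:level} ensures that the first effect pays for the second.

\begin{claim}\label{cl:path}
Every node is a frame and satisfies~\eqref{eq:inv}. Every path from the root has length $\Oh(m\log s)$ and contains $\Oh(m\log2m)$ splits.
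\end{claim}
\begin{proof}
Consider the first $s/2$ steps of a path. We show by induction that a node at depth $d$ is a frame and satisfies the following.
\begin{enumerate}
\item[(I1)] $\norm{c_i}_G^2\le m\Delta^2+d$.
\item[(I2)] $\supp\tau$ has $W$-diameter at most $d$.
\item[(I3)] $W\preceq G\preceq(\Rb^2+3dK^{4J})W$.
\item[(I4)] $\norm{c_i}_W\le(m\Delta+d)/\Rb+\sum|\eta_i|$, where the sum is over the earlier splits.
\end{enumerate}
These hold at the root and are preserved by restricting.

A split adds at most $1$ to the diameter and at most $|\eta_i|$ to $\norm{c_i}_W$. The new $W$ is at most $(1+4s^2)G/K^2\preceq G$.

In a sublattice step or a lift we have $\norm{c_i}_W\le s/K$. Up to a common translation, the removal therefore moves table points by at most $s^4F/K\le1/4$. The new coordinate of a lift adds at most $4s^3F/\Rb\le1/2$ to the diameter, at most $1$ to $\norm{c_i}_G^2$, and at most $1/\Rb$ to $\norm{c_i}_W$. It adds the eigenvalue $\Rb^{-2}$ to $G^{-1}W$.

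In a reset, the remaining columns have $\norm{c_i}_{G'}^2\le\norm{c_i}^2_G+1$. We have $W'\preceq W$ and $W'\preceq G/(KR)^2$. So the removal moves table points by at most $2s^3RF/(KR)\le1/4$ in the $W'$-norm, up to a common translation. Each eigenvalue $\lambda$ becomes
\begin{equation}\label{eq:eig}
\lambda'=\frac{\lambda}{(1+R^2\lambda)(1+K^2R^2\lambda)},
\end{equation}
so $1/\lambda'\le1/\lambda+3K^{4J}$. This proves (I1)--(I4).

\emph{The size $\size$.} By Hadamard's inequality, $\size\ge1$. Suppose that we pass to a sublattice $\mathcal L'$ of rank $r'$, and that the old columns have norm at most $\rho$. Completing a basis of $\mathcal L'$ by $r-r'$ old columns shows that
\begin{equation}\label{eq:had}
\det\Z^r\le\rho^{\,r-r'}\det\mathcal L',
\end{equation}
where determinants are taken in the norm at hand. With $\rho=s$, we see that passing to a proper sublattice at least halves $\size$. This covers sublattice steps. Splits do not change $\size$.

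A lift divides $\size$ by at least $s$. If the lifted columns have rank $r+1$, then $\size$ is multiplied by at most $2s\cdot s^{-3}$. Otherwise there is $\xi'\in\Z^r$ with $k_i=\xi'\cdot c_i$ for all $i\notin T$, and the new form is $G+s^6\phi\phi^\top$ with $\phi=\xi-\xi'$. Since we did not split, $k_i\ne\xi'\cdot c_i$ for some $i\in T$. For this $i$ we have $|\phi\cdot c_i|\ge1/2$. Hence $\norm\phi^*_G\ge1/(2s)$, and $\det G$ grows by a factor of at least $s^4/4$.

A reset does not increase $\size$, since $G'\succeq G$. Moreover, applying~\eqref{eq:had} to $G'$ with $\rho=2sR$ gives
\begin{equation}\label{eq:pay}
g(R)\le2\log(\size/\size')+2(r-r')\log R .
\end{equation}

So $\size$ never increases. There are at most $2m$ lifts and $\Oh(m\log s)$ sublattice steps. In particular $r\le3m$ throughout, and every node is a frame. The rank drops by at most $3m$ in total. By~\eqref{eq:pay}, the values $g(R)$ of all resets therefore sum to $\Oh(m\log\Rb)$.

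\emph{The splits.} Let $\Omega=\log\det(G^{-1}W)$. It is at least $-2m\log\Rb$ at the root, and it is at most $0$ by (I3). The steps change it as follows.
\begin{itemize}
\item Restricting does not decrease $\Omega$, by Cauchy interlacing, because all eigenvalues are at most $1$.
\item A lift decreases $\Omega$ by at most $2\log\Rb$.
\item A reset decreases $\Omega$ by at most $g(R)+g(KR)\le3g(R)$, by~\eqref{eq:eig} and~\eqref{eq:level}.
\item A split increases $\Omega$ by at least $2\log s$.
\end{itemize}
Hence there are $\Oh(m\log\Rb/\log s)=\Oh(m\log2m)$ splits.

The condition $W\preceq G/K^2$ holds at the root and after each reset, and only a split can destroy it. So there are no more resets than splits. The total number of steps is $\Oh(m\log s)<s/2$, which means that we have considered the whole path.
\end{proof}

By Claim~\ref{cl:path}, the recursion has $s^{\Oh(m\log2m)}\le e^{s/100}$ nodes. The leaves have pairwise disjoint sets of solutions. Every solution that reaches no leaf is irregular at some node. So each node contributes an error of at most $3e^{\ell-s}$, and the total error is at most $\eps e^\ell/40$.

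\paragraph{Running Time Bound.}
A removal is computed by dynamic programming over the variables in $T$. The state consists of $\sum_i(x_i-\sigma_i)c_i$ and $\sum_i|x_i-\sigma_i|$, and by (F2) there are $\Rb^{\Oh(m)}$ states. Together with Lemma~\ref{lem:add} and Claim~\ref{cl:thin}, this shows that a node takes time $\Rb^{\Oh(m)}$ times a polynomial in its encoding length.

It remains to bound that length. Table entries are at most $(U+1)^n$. We keep each frame in the coordinates of Lemma~\ref{lem:box}, so the columns have entries of size $s^{\Oh(m)}$, and each $\xi$ has been rounded. A step performs a constant number of sums, inversions and changes of basis on $G$ and $W$. It therefore multiplies their encoding length by $(2m)^{\Oh(1)}$ and adds $s^{\Oh(1)}$. After $\Oh(m\log s)$ steps, this length is $s^{\Oh(m\log2m)}$. The total time is $s^{\Oh(m\log2m)}\cdot\poly(n)$, which proves Lemma~\ref{lem:promise} and Theorem~\ref{thm:main}.\qed

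\section{Conclusion}

The leading digits of the number of solutions can be computed with an exponent that is nearly linear in $m$, for unbounded and for binary variables. For the exact count of an unbounded program, the algorithm of~\cite{DDHSW} remains faster than ours.

Our bound falls short of the running time $(m\Delta)^{\Oh(m)}$ known for the feasibility of unbounded programs by a factor $\log m$ in the exponent. This factor has a single source, namely the $\Oh(\log m)$ scales that may have to be tried before~\eqref{eq:level} holds. We do not know whether it is necessary. We also leave open the case of arbitrary upper bounds encoded in binary. There the binary digits of a variable are no longer independent, so Lemma~\ref{lem:add} does not apply.

\begin{thebibliography}{99}
\bibitem{Bar} A.~Barvinok. A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed. \emph{Math. Oper. Res.}, 19(4):769--779, 1994.
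\bibitem{BH} A.~Barvinok and J.~A. Hartigan. Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes. \emph{Adv. Appl. Math.}, 45(2):252--289, 2010.
\bibitem{CMZ1} L.~Chen, Y.~Mao, and G.~Zhang. Subset sum and integer programming feasibility test in near-optimal time. arXiv:2610.12953, 2026.
\bibitem{CMZ2} L.~Chen, Y.~Mao, and G.~Zhang. Bounded integer programming in almost $N^{2d}$ time. arXiv:2610.25955, 2026.
\bibitem{DDHSW} D.~Dadush, A.~D\"urr, T.~Hamm, J.~Schmidt, and K.~W\k{e}grzycki. A simple algorithm for counting solutions to integer programs. arXiv:2610.19200, 2026.
\bibitem{Dyer} M.~Dyer. Approximate counting by dynamic programming. In \emph{STOC}, 2003.
\bibitem{EW} F.~Eisenbrand and R.~Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. \emph{ACM Trans. Algorithms}, 16(1), 2020.
\bibitem{GKMSVV} P.~Gopalan, A.~Klivans, R.~Meka, D.~\v{S}tefankovi\v{c}, S.~Vempala, and E.~Vigoda. An FPTAS for \#Knapsack and related counting problems. In \emph{FOCS}, 2011.
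\bibitem{GM} D.~V. Gribanov and D.~S. Malyshev. A faster algorithm for counting the integer points number in $\Delta$-modular polyhedra. arXiv:2110.01732.
\bibitem{Hal} G.~Hal\'asz. Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.}, 8:197--211, 1977.
\bibitem{JR} K.~Jansen and L.~Rohwedder. On integer programming, discrepancy, and convolution. \emph{Math. Oper. Res.}, 48(3):1481--1495, 2023.
\bibitem{Kan} R.~Kannan. Minkowski's convex body theorem and integer programming. \emph{Math. Oper. Res.}, 12(3):415--440, 1987.
\bibitem{LLS} J.~C. Lagarias, H.~W. Lenstra, and C.~P. Schnorr. Korkin--Zolotarev bases and successive minima of a lattice and its reciprocal lattice. \emph{Combinatorica}, 10(4):333--348, 1990.
\bibitem{Len} H.~W. Lenstra. Integer programming with a fixed number of variables. \emph{Math. Oper. Res.}, 8(4):538--548, 1983.
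\bibitem{Pap} C.~H. Papadimitriou. On the complexity of integer programming. \emph{J. ACM}, 28(4):765--768, 1981.
\bibitem{RW} L.~Rohwedder and K.~W\k{e}grzycki. Fine-grained equivalence for problems related to integer linear programming. arXiv:2409.03675, 2024.
\bibitem{Sch} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.
\bibitem{Starr} R.~M. Starr. Quasi-equilibria in markets with non-convex preferences. \emph{Econometrica}, 37(1):25--38, 1969.
\end{thebibliography}

\end{document}
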